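\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\za}{\mathsf{a}}
\newcommand{\zc}{\mathsf{c}}
\newcommand{\zz}{\mathsf{z}}
\newcommand{\ws}{\mathbf{w}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Conf}{Conf}
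\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}

\title[The second differential of the tropical Serre spectral sequence]{The tropical Serre spectral sequence has a nonzero second differential in every genus above three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bibby, Chan, Gadish and Yun constructed a spectral sequence converging to the rational cohomology of the moduli space $\Delta_{g,n}$ of tropical curves. They showed that it degenerates by $E_2$ when $g\le 3$, and by $E_3$ in general. We prove that its differential $d_2$ is nonzero for all $g\ge 4$ and all $n\ge 2072$, with rank growing factorially in $n$. In genus $4$ it suffices that $n\ge 140$. Hence the spectral sequence degenerates at $E_2$ for all $n$ if and only if $g\le 3$.
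\end{abstract}

\maketitle

\section{Introduction}

Let us first recall the spectral sequence in question. Write $\Delta_{g,n}$ for the moduli space of stable $n$-marked tropical curves of genus $g$ and volume one. Up to a shift in degree, its reduced rational cohomology is the weight zero compactly supported cohomology of $\mathcal M_{g,n}$ \cite{CGP}. For $g\ge2$ and $n\ge1$, Bibby, Chan, Gadish and Yun \cite[Theorem 1.1]{BCGY} construct, by forgetting the marked points, a \emph{tropical Serre spectral sequence} of $S_n$-representations
\begin{equation}\label{eq:ss}
E_1^{p,q}=\GC^p\big(\Gamma_g^{(2)};\Ho_c^q(\Conf_n(R_g);\Q)\big)\Longrightarrow \widetilde\Ho^{p+q}(\Delta_{g,n};\Q).
\end{equation}
Here $R_g$ is a wedge of $g$ circles, and $\GC^p(\Gamma_g^{(2)};-)$ is a graph complex with coefficients in an $\Out(F_g)$-representation. It is built from the stable $2$-connected graphs of genus $g$ with $p+1$ edges, so its last column is $p=3g-4$.

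Only the rows $q=n-1$ and $q=n$ are nonzero. Thus $d_2$ is all that separates the cohomology of $\Delta_{g,n}$ from that of two graph complexes. It is shown in \cite{BCGY} that $d_2=0$ for $g\le3$. For $g\ge4$ the question is left open there, and is singled out as the first obstacle to further calculation. We answer it for all but boundedly many $n$, with a bound independent of $g$.

\begin{thm}\label{thm:main}
Let $g\ge4$, and set $n_g=2N_g+\binom{N_g}{3}$, where $N_g=\min\{g+6,24\}$. For every $n\ge n_g$, the differential
\[
d_2\colon E_2^{3g-6,\,n}\longrightarrow E_2^{3g-4,\,n-1}
\]
of \eqref{eq:ss} is nonzero. More precisely, its image contains the regular representation of $S_{n-n_g}\subset S_n$, so its rank is at least $(n-n_g)!$.
\end{thm}

We have $n_4=140$, $n_5=187$, and $n_g\le 2072$ for all $g$. Together with the case $g\le 3$, this gives the following.

\begin{cor}\label{cor:main}
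For $n\ge2072$, the spectral sequence \eqref{eq:ss} degenerates at $E_2$ if and only if $g\le3$. In particular, the page $E_3$ in \cite[Theorem 1.1]{BCGY} is optimal in every genus $g\ge4$.
\end{cor}

\subsection{The classes}
We exhibit classes in $E_2^{3g-4,n-1}$ which are nonzero but vanish in the abutment. No computer calculation is involved. We regard the marked points along an edge as a word in a tensor algebra, and label each edge of a trivalent graph by a power of one odd element $x$. Since $x^2$ commutes with all the labels, placing it at the vertices gives a class in the lower row. Figure~\ref{fig:chain} shows the labels in genus $4$.

\begin{figure}[ht]
\begin{tikzpicture}
\foreach \p/\l in {0/{x^3},2/{x},4/{x},6/{x^3}}{
 \draw (\p,0) circle (.5);
 \node at (\p,.8) {$\l$};
}
\foreach \p in {0,2,4}{
 \draw (\p+.5,0)--(\p+1.5,0);
 \fill (\p+.5,0) circle (1.7pt);
 \fill (\p+1.5,0) circle (1.7pt);
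}
\end{tikzpicture}
\caption{The labelled graph used in genus $4$.}\label{fig:chain}
\end{figure}

The graph contains two disjoint pieces of genus $2$. After a suitable substitution of commutators for letters, each piece becomes a coboundary, and this forces the whole class to vanish in the abutment (\S\ref{sec:vanishing}). To see that it is still nonzero on $E_2$, we construct a weight system for the lower row (\S\ref{sec:weight}). A parity count then allows us to raise the genus without adding marked points (\S\ref{sec:proof}).

\subsection{Relationship with hairy graph complexes}
As explained in \cite{BCGY}, the trivial and sign isotypical parts of \eqref{eq:ss} go back to Turchin and Willwacher \cite{TW17}. They compute the homology of hairy graph complexes in odd and even codimension, respectively. Turchin and Willwacher prove a splitting theorem in even codimension, so $d_2$ vanishes on the sign part. In odd codimension they conjecture the same vanishing, and prove it for at most two hairs \cite[Theorems 1 and 2]{TW17}. In particular $d_2=0$ for $n\le2$, so some lower bound on $n$ is needed. Theorem~\ref{thm:main} shows that neither their splitting nor their conjecture extends to labelled hairs, in any loop order $g\ge4$.

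\subsection{What is new, and what remains open}
To our knowledge, no nonzero $d_2$ was previously known for any $(g,n)$. Several of our tools come from earlier work. The algebraic description of the coefficients is due to Turchin--Willwacher \cite{TW17,TW19}, Gadish--Hainaut \cite{GH} and Powell \cite{Pow}; the case of a single odd letter is worked out in \cite{TW19}. The argument about cut vertices is that of Conant--Gerlits--Vogtmann \cite{CGV}. Summing over ribbon structures is the classical construction of the $\mathfrak{gl}_N$ weight system \cite{BN}, and odd traces were used in graph complexes by Barannikov \cite{Bar}. The new ingredients are the vanishing criterion in Proposition~\ref{prop:vanishing} and the functional in Lemma~\ref{lem:phi}.

We do not decide whether $d_2$ vanishes for $3\le n<n_g$, and we do not expect $n_g$ to be optimal. We treat only the last column. The conjecture of Turchin and Willwacher, which concerns the trivial isotypical part, is not settled by our classes.

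\section{Graph complexes and free Lie algebras}\label{sec:model}

We work over $\Q$. Graphs are finite and connected, and may have loops and parallel edges.

\subsection{Allowing cut vertices}
Let $\Gamma_g$ be the category of genus $g$ graphs with all valences at least $3$, whose morphisms are generated by isomorphisms and contractions of non-loop edges. A \emph{cut vertex} is a vertex whose removal disconnects the underlying topological space. The graphs without one form $\Gamma_g^{(2)}$. A \emph{local system} is a contravariant functor $\V\colon G\mapsto V_G$ to vector spaces which sends all morphisms to isomorphisms. Identifying invariants with coinvariants by the norm map, we write the graph complex of \cite[\S2]{BCGY} as
\[
\GC(\Gamma_g;\V)=\bigoplus_{[G]}\big(V_G\otimes\det E(G)\big)_{\Aut G},\qquad
d(v\otimes o)=\sum_{\pi\colon G'\to G}\pi^*v\otimes(e\wedge o).
\]
The sum is over all ways of splitting a vertex of $G$ into two vertices of valence at least $3$, joined by a new edge $e$.

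\begin{lem}\label{lem:cut}
For every local system $\V$, the inclusion $\GC(\Gamma_g^{(2)};\V)\subset\GC(\Gamma_g;\V)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
A contraction of a graph with a cut vertex again has one, so this is an inclusion of complexes. Filter the quotient by the number of edges that are not bridges. The associated graded is a sum, over bridgeless graphs $\bar G$ having a cut vertex, of the complexes
\[
\Big(V_{\bar G}\otimes\det E(\bar G)\otimes\bigotimes_{v}T_v\Big)_{\Aut\bar G}.
\]
Here $T_v$ is spanned by the trees of bridges into which the vertex $v$ can be expanded. Each component of $\bar G\setminus v$ is attached to such a tree at a single vertex. If $v$ is a cut vertex, fix one component. The trees in which it sits alone at a leaf span a subcomplex, and splitting it off onto a new leaf maps the remaining trees bijectively to these. So $T_v$ is the cone of an isomorphism, and is acyclic.
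\end{proof}

\subsection{A model for the coefficients}
From now on vector spaces are $\Z/2$-graded, and all constructions follow the Koszul sign rule. Let $W$ be a vector space with a finite homogeneous basis of \emph{letters}. Let $L$ be the free Lie superalgebra on $W$, and $U=T(W)$ its enveloping algebra. We write $C_*$ for Chevalley--Eilenberg chains. The free resolution $0\to W\otimes U\to U\to\Q\to0$ shows that, for any $L$-module $M$, the inclusion
\begin{equation}\label{eq:small}
[\,W\otimes M\to M\,]\subset C_*(L;M)
\end{equation}
is a quasi-isomorphism.

We label oriented edges by elements of $U$, with the convention that reversing an edge applies the antipode to its label. A function $f\colon V(G)\to L$ acts on the label $u$ of an edge from $v$ to $v'$ by $f(v)u-uf(v')$. Set
\[
\cK(G)=C_*\big(L^{V(G)};U^{\otimes E(G)}\big),\qquad \cH_i(G)=\Ho_i(\cK(G)).
\]
For a contraction $\pi\colon G'\to G$, the map $\pi^*\colon\cK(G)\to\cK(G')$ pulls back functions on vertices and labels the contracted edges by $1$. Let $\cG_g(L)$ be the total complex of $\GC(\Gamma_g;\cK)$, graded by the number of edges minus the homological degree. It is functorial for all homomorphisms of free Lie superalgebras.

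\begin{prop}\label{prop:model}
The functors $\cH_i$ are local systems, and vanish for $i\ge2$. Filter $\cG_g(L)$ by the number of edges. From the second page on, the part of the resulting spectral sequence of word length $n\ge1$ is
\[
(E_r\otimes\sgn)\otimes_{S_n}W^{\otimes n},
\]
where $E_r$ is \eqref{eq:ss}, and homological degree $i$ corresponds to the row $q=n-i$.
\end{prop}

\begin{proof}
By \eqref{eq:small} applied at each vertex, $\cK(G)$ is quasi-isomorphic to the subcomplex in which each vertex carries either nothing or a single letter. This subcomplex is preserved by the maps $\pi^*$.

Let $\diag_n(G)\subset G^n$ be the fat diagonal. The space $G^n/\diag_n(G)$ has a cell structure whose cells, apart from the base point, record an ordered list of points on each edge and at most one point at each vertex; for roses this is \cite[Lemma 2.4]{BCGY2}. The cellular coboundary moves a point from a vertex onto an adjacent edge, with opposite signs at the two ends of the edge. Exchanging two points on edges reverses the orientation of a cell. So, after twisting by $\sgn$ and applying $-\otimes_{S_n}W^{\otimes n}$, the reduced cellular cochains become the word length $n$ part of the subcomplex above; compare \cite[\S3.1]{TW17}. Contractions are cellular and induce the maps $\pi^*$.

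Cellular and singular cochains are related by quasi-isomorphisms natural for cellular maps. The first assertion therefore follows from \cite[Proposition 2.1 and Lemma 2.4]{BCGY2}. The sequence \eqref{eq:ss} is defined in \cite[\S5]{BCGY} by filtering $\GC(\Gamma_g^{(2)};C^*(G^n,\diag_n(G)))$ by the number of edges. Lemma~\ref{lem:cut} now gives the second assertion.
\end{proof}

Let $\cE_g(L)$ be the top cohomology of $\GC(\Gamma_g;\cH_1)$. Its elements are represented by $1$-cycles of $\cK(G)$ on trivalent graphs $G$, and these are cocycles of $\cG_g(L)$. In word length $n$, the proposition gives
\begin{equation}\label{eq:kernel}
\ker\big(\cE_g(L)\to\Ho^*(\cG_g(L))\big)=(\im d_2\otimes\sgn)\otimes_{S_n}W^{\otimes n},
\end{equation}
where $d_2$ is the differential in Theorem~\ref{thm:main}.

\subsection{Holonomy}
Closed edge paths $\gamma_1,\dots,\gamma_r$ based at a vertex $v$ define a chain map
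\[
\hol_\gamma\colon\cK(G)\longrightarrow C_*(L;U^{\otimes r}).
\]
On the Lie algebra it is evaluation at $v$. On coefficients, we comultiply each label as many times as its edge is traversed, and multiply along each path. On group-like labels this is the usual holonomy. The map is unchanged by backtracking, and $\hol_\gamma\circ\pi^*=\hol_{\pi\gamma}$ for a contraction $\pi$. If the $\gamma_i$ form a basis of $\pi_1(G,v)$, then it is a quasi-isomorphism, as one sees by contracting a spanning tree.

\section{Rooted graphs of genus two and a vanishing criterion}\label{sec:vanishing}

Suppose that the letters include an even letter $z$, and let $A$ be the set of odd letters. Put
\[
x=\sum_{a\in A}a,\qquad y=x^2=\tfrac12[x,x]\in L.
\]
For $S\subset A$, a subscript $S$ denotes the component containing each letter of $S$ once and no other odd letter.

For $a\in A$, let $u_a$ be the endomorphism of $L$ which sends $a$ to $[z,a]$ and fixes the other letters. The $u_a$ induce commuting operators on all our complexes. Put
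\[
u_T=\sum_{a\in T}u_a,\qquad \Pi_S=\prod_{T\subset S,\ |T|\in\{1,3\}}u_T .
\]
On Lie words in $z$ and $T$ which are multilinear in $T$, the operator $u_T$ equals $\ad z$. For nonempty $T$ these words span a free $\Q[u_a:a\in T]$-module, by Lazard elimination.

\subsection{The rooted complex}
A \emph{rooted graph} is a graph with one leg, attached at a vertex called the root, such that all valences are at least $3$ when the leg is counted. Define a complex $\cC$ in the same way as $\cG_2(L)$, using rooted graphs of genus $2$, and using only those functions $V(G)\to L$ which vanish at the root. The adjoint action on all labels and functions makes $\cC$ a complex of $L$-modules. Its top degree is $4$. The space $\cC^4$ is spanned by labelled trivalent rooted graphs, and we write $B\subset\cC^4$ for the coboundaries.

Let $\cT(L)$ be the top cohomology of $\cG_2(L)$. Let $\tilde L$ be obtained from $L$ by freely adjoining an even letter $r$. Given a trivalent rooted graph whose two edges at the root carry consecutive labels $u$ and $u'$, merge these into one edge labelled $uru'$. This gives an isomorphism
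\begin{equation}\label{eq:root}
\cC^4/B\;\cong\;\big(\text{the part of $\cT(\tilde L)$ linear in $r$}\big),
\end{equation}
natural in $L$. Indeed, it is a bijection on top cochains: the sign from exchanging the two edges matches the antipode $r\mapsto-r$. The coboundaries on the left come from a letter at a non-root vertex, from splitting a non-root vertex, or from splitting the root. On the right, they correspond respectively to a letter of $W$ at a vertex, to splitting a vertex, and to the letter $r$ at a vertex.

\begin{lem}\label{lem:four}
If $W$ has four even letters, the multilinear part of $\cT(L)$ is a quotient of the standard representation of $S_4$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cut}, $\cT(L)=(\cH_0(\Theta)\otimes\det E(\Theta))_{\Aut\Theta}$, where $\Theta$ is the theta graph. The Poincar\'e--Birkhoff--Witt filtration of $\cH_0(\Theta)\cong\Ho_0(L;U^{\otimes2})$ has associated graded
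\[
\bigoplus_\mu \Ho_0(L;S_\mu L)\otimes S_\mu\Ho^1(\Theta),
\]
where $S_\mu$ is the Schur functor. Only $|\mu|\le4$ occurs in word length $4$. The centre of $\Aut\Theta=S_3\times\Z/2$ acts by $-1$ on $\Ho^1(\Theta)$ and trivially on $\det E(\Theta)$, so $|\mu|$ must be even. The group $S_3$ acts on these two spaces by the standard and sign representations. Among $\mu=\emptyset,(2),(1,1),(4),(3,1),(2,2)$, the sign representation occurs in $S_\mu\Ho^1(\Theta)$ only for $(1,1)$ and $(3,1)$, once in each case.

An invariant alternating bilinear form vanishes when one argument is a commutator, so $\Ho_0(L;\Lambda^2L)=\Lambda^2W$. What remains in word length $4$ is $S_{(3,1)}W$.
\end{proof}

Let $\alpha\in\cC^4$ be the left half of Figure~\ref{fig:chain}. It consists of a loop labelled $x^3$, joined by a bridge to a bigon whose other vertex is the root. One side of the bigon is labelled $x$, and the remaining labels are $1$.

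\begin{lem}\label{lem:gadget}
For every four-element subset $S\subset A$, we have $\Pi_S\,\alpha_S\in B$.
\end{lem}

\begin{proof}
The space in Lemma~\ref{lem:four} contains vectors $P_1,\dots,P_4$, permuted by $S_4$, whose differences span it. Substituting elements of $\tilde L$ into $P_1$ gives a multilinear map $P(w_1;w_2,w_3,w_4)\in\cT(\tilde L)$, symmetric in the last three arguments. It is $\tilde L$-invariant, because constant functions act by zero on $\cH_0$. Put
\[
Q(Z_1Z_2\otimes w)=P(w;Z_1,Z_2,r)-P(r;Z_1,Z_2,w).
\]
By \eqref{eq:root}, this is a natural map $Q\colon\Sym^2L\otimes L\to\cC^4/B$.

Consider the rooted graph underlying $\alpha$, with $w_1w_2$ on the loop and $w_3$ on the bigon. Its class is a linear combination of the three expressions $Q(w_iw_j\otimes w_l)$. Substitute $(w_1,w_2,w_3)=(x,y,x)$. Since $x$ is odd, its square in $\Sym^2L$ is zero. Hence the class of $\alpha$ is a multiple of $Q(xy\otimes x)$.

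For even $Z$ and $w$, invariance under $Z$, $r$ and $w$, used in that order, gives
\[
P([Z,w];Z,Z,r)=P(w;Z,Z,[r,Z])=\tfrac13P([w,r];Z,Z,Z)=P(r;Z,Z,[Z,w]).
\]
So $Q(Z^2\otimes[Z,w])=0$. By polarization and the sign rule, $Q$ vanishes on the image of the map $\partial\colon\Sym^3L\otimes L\to\Sym^2L\otimes L$ given by
\[
\partial(Z_1Z_2Z_3\otimes w)=Z_2Z_3\otimes[Z_1,w]+Z_1Z_3\otimes[Z_2,w]+Z_1Z_2\otimes[Z_3,w].
\]

It remains to show that $\Pi_S(xy\otimes x)_S\in\im\partial$. Discard all terms with a repeated odd letter, invert the $u_T$, and put
\[
X=\sum_{a\in S}u_a^{-1}a,\qquad Y=\sum_{T\subset S,\ |T|=3}u_T^{-1}[y,X]_T.
\]
In the letters of $S$ we then have $[z,X]=x$ and $[z,Y]=[y,X]$. Therefore
\begin{align*}
\partial(xyz\otimes X)&=xy\otimes x+yz\otimes[x,X]+xz\otimes[y,X],\\
\partial(yz^2\otimes[X,X])&=4\,yz\otimes[x,X]+2\,z^2\otimes[X,[y,X]],\\
\partial(xz^2\otimes Y)&=2\,xz\otimes[y,X]+z^2\otimes[x,Y],\\
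\partial(z^3\otimes[X,Y])&=3\,z^2\otimes\big([x,Y]+[X,[y,X]]\big).
\end{align*}
The combination with coefficients $1,-\frac14,-\frac12,\frac16$ equals $xy\otimes x$. In the $S$-component, every denominator on the left divides $\Pi_S$. Multiplying by $\Pi_S$ gives an identity in the original module, since that module is torsion-free.
\end{proof}

\subsection{Gluing two copies}
Let $G$ be a trivalent graph of genus $g$, with a chosen generator of $\det E(G)$, and let $m\in U^{\otimes E(G)}$ label each edge by a power of $x$. Regard $y$ as a constant function on $V(G)$. Since $y$ commutes with $x$, the chain $y\otimes m\in\cK(G)$ is a $1$-cycle. So is its multilinear component
\[
\zeta(G,m)=(y\otimes m)_A .
\]

\begin{prop}\label{prop:vanishing}
Suppose that $(G,m)$ contains two disjoint copies of $\alpha$, each attached to the rest of $G$ only by its leg. Then $\Pi_A\,\zeta(G,m)$ is a coboundary in $\cG_g(L)$.
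\end{prop}

\begin{proof}
Let $M$ be the tensor product of copies of $U$, with the adjoint action, indexed by the edges outside the two rooted graphs. The edges formed by the legs are included among these. Let $G'$ be obtained from $G$ by replacing the two copies with arbitrary rooted graphs of genus $2$. Consider the functions $V(G')\to L$ which take one common value at the two roots and at all vertices outside the rooted graphs. They form the semidirect product of the constant functions $L$ with the two Lie algebras used to define $\cC$. Including this subalgebra in $L^{V(G')}$ gives, up to a shift in degree, a map
\[
J\colon C_*(L;\cC\otimes M\otimes\cC)\longrightarrow\cG_g(L).
\]
It is a chain map, because the vertices outside the rooted graphs are trivalent and cannot be split. It commutes with the $u_a$.

We have $\zeta(G,m)=\pm J(\xi)$, where $\xi=(y\otimes\alpha\otimes m'\otimes\alpha)_A$ and $m'\in M$ consists of the remaining labels. This is a cocycle of total degree $4+4-1=7$. Each of its terms involves $\alpha_S$ and $\alpha_{S'}$ for two disjoint four-element sets, and $\Pi_S\Pi_{S'}$ divides $\Pi_A$. By Lemma~\ref{lem:gadget},
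\[
\Pi_A\,\xi\in L\otimes B\otimes M\otimes B.
\]
Let $\cC'\subset\cC$ be the subcomplex of $L$-modules obtained by replacing $\cC^4$ with $B$. Its cohomology lies in degrees at most $3$. Hence $\cC'\otimes M\otimes\cC'$, and with it $C_*(L;\cC'\otimes M\otimes\cC')$, has cohomology only in degrees at most $6$. So $\Pi_A\xi$ is a coboundary.
\end{proof}

\section{A weight system for the lower row}\label{sec:weight}

We now construct linear functionals on $\cE_g(L)$ which are not annihilated by $\Pi_A$. Fix integers $k,K\ge2$ and $s\ge0$. Take the even letters to be $z,z_1,\dots,z_s$, and the odd letters to be
\[
A=\{a_0,\dots,a_{k+1}\}\sqcup\{b_0,\dots,b_{2K}\}.
\]
Define $\kappa\colon A\to\Z$ by $\kappa(a_0)=-(k+1)$, $\kappa(b_0)=-2K$, and $\kappa=1$ otherwise. No set of one or three letters has total $\kappa$ equal to zero. So the value of $\Pi_A$ at $u_a=\kappa(a)$ satisfies
\begin{equation}\label{eq:nonzero}
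\Pi_A(\kappa)\ne0.
\end{equation}

\subsection{Two functionals}
Let $\fs$ be the Lie superalgebra with even basis vectors $\zz,\zc$ and an odd basis vector $\za$, with
\[
[\zz,\za]=\za,\qquad[\zz,\zc]=2\zc,\qquad[\za,\za]=\zc,\qquad[\za,\zc]=0.
\]
The \emph{weight} of a tensor is its eigenvalue under $\ad\zz$. Let $\delta_i\colon\fs^{\otimes(k+1)}\to\fs^{\otimes k}$ remove the $i$th factor and let it act on the others.

\begin{lem}\label{lem:kernel}
The common kernel of $\delta_1,\dots,\delta_{k+1}$ in weight $k+1$ is a sum of trivial and sign representations of $S_{k+1}$.
\end{lem}

\begin{proof}
The kernel is a subrepresentation. Suppose that it contains $X\neq0$ with no trivial or sign component. Let $X_j$ be the part of $X$ with exactly $j$ factors $\zz$. Then $X_0$ is a multiple of the alternating tensor $\za^{\otimes(k+1)}$, so $X_0=0$. Take the least $j\ge1$ with $X_j\ne0$.

The terms of $\delta_i$ involving a bracket with $\zz$ lower the number of factors $\zz$ by one, and the other terms preserve it. So the sum of the former kills $X_j$. Reinserting $\zz$ in position $i$ and summing over $i$ gives
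\[
\sum_{i<l}D_{il}(1-\sigma_{il})X_j=0.
\]
Here $\sigma_{il}$ is the transposition. If exactly one of the factors $i,l$ of a monomial is $\zz$, then $D_{il}$ multiplies it by the weight of the other; otherwise $D_{il}$ kills it. Declare the monomials orthonormal. Then $D_{il}$ and $1-\sigma_{il}$ are commuting positive semidefinite operators, so every summand vanishes.

Thus the coefficients of $X_j$ are unchanged, in the graded sense, by exchanging a factor $\zz$ with a factor different from $\zz$. Each monomial of $X_j$ has factors of both kinds, so every permutation of it can be achieved by a sequence of such exchanges. Hence $X_j$ is symmetric, a contradiction.
\end{proof}

\begin{lem}\label{lem:phi}
There is a functional $\phi\colon\Ho_1(L;L^{\otimes k})\to\Q$, alternating in the $k$ factors, with the following properties.
\begin{enumerate}
\item It is supported on the component which contains each $a_i$ once and no other letter except $z$.
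\item It vanishes on the image of the map $\Ho_1(L;L^{\otimes(k+1)})\to\Ho_1(L;L^{\otimes k})$ which brackets two factors.
\item $\phi\circ u_{a_i}=\kappa(a_i)\,\phi$ for all $i$.
\item $\phi(y\otimes x^{\otimes k})\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
We work in the component described in (1). By \eqref{eq:small}, a class $\eta\in\Ho_1(L;L^{\otimes j})$ is a sum $\sum_w w\otimes\eta_w$ over letters, with $\sum_w w\cdot\eta_w=0$. Let $L_0$ be the subalgebra generated by $z,a_1,\dots,a_{k+1}$, so that $\eta_{a_0}\in L_0^{\otimes j}$. Let $\bar\eta\in\fs^{\otimes j}$ be the image of $\eta_{a_0}$ under $z\mapsto\zz$ and $a_i\mapsto\za$. It has weight $k+1$. Let $p\colon\fs^{\otimes k}\to\Lambda^k\fs\to\Q$ take the coefficient of $\zc\wedge\za^{k-1}$, and define $\phi(\eta)=p(\bar\eta)$.

For (2), take $j=k+1$. The part of $L$ in these letters which is linear in $a_0$ is the free $U(L_0)$-module on $a_0$. So the summand of $L^{\otimes(k+1)}$ having $a_0$ in its $i$th factor has $L_0$-coinvariants $L_0^{\otimes k}$. Projecting the equation $\sum_w w\cdot\eta_w=0$ to these coinvariants kills the terms with $w\ne a_0$, and yields $\delta_i\bar\eta=0$. By Lemma~\ref{lem:kernel}, $\bar\eta$ is the sum of a symmetric and an alternating tensor, both killed by $\delta_1$. The bracket vanishes on the symmetric tensor. On the alternating one, the bracket of the first two factors followed by $p$ equals $\frac1k\,p\circ\delta_1$, which also vanishes.

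Property (3) for $i\ge1$ follows from $[\zz,\za]=\za$. The sum of all the $u_{a_i}$ is the action of $z$, which is zero on homology. This gives the case $i=0$.

For (4), the boundary of $x\wedge x\otimes x^{\otimes k}$ shows that $y\otimes x^{\otimes k}$ is homologous to $\pm x\otimes(x\cdot x^{\otimes k})$. For this class $\bar\eta=\pm(k+1)!\;\za\cdot\za^{\otimes k}$, so $\phi$ takes the value $\pm k\,(k+1)!$.
\end{proof}

By a \emph{trace} we mean a functional $F\colon U\to\Q$ which vanishes on supercommutators and is supported on words containing each $b_i$ once and no $a_i$. For $\sigma\in S_s$, let $\psi_\sigma$ be the endomorphism of $L$ which fixes all letters except $b_0$, with
\[
\psi_\sigma(b_0)=[\cdots[[b_0,z_{\sigma(1)}],z_{\sigma(2)}],\dots,z_{\sigma(s)}].
\]

\begin{lem}\label{lem:trace}
For each $\tau\in S_s$ there is a trace $F_\tau$ such that $F_\tau\psi_\sigma=0$ for $\sigma\ne\tau$, while the trace $F=F_\tau\psi_\tau$ satisfies $F\circ u_{b_i}=\kappa(b_i)F$ for all $i$, and $F(x^{2K+1})\ne0$.
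\end{lem}

\begin{proof}
Use matrices of size $2K+1+s$ over $\Q[\epsilon]$, where $\epsilon$ is odd and $\epsilon^2=1$. The odd trace $M_0+\epsilon M_1\mapsto\operatorname{tr}M_1$ vanishes on supercommutators. Send the $i$th letter of the list
\[
b_0,\ z_{\tau(1)},\dots,z_{\tau(s)},\ b_1,\dots,b_{2K}
\]
to the matrix unit $E_{i,i+1}$, with indices read cyclically, multiplied by $\epsilon$ if the letter is odd. Since $\sum\kappa(b_i)=0$, we can send $z$ to a diagonal matrix for which $[z,b_i]=\kappa(b_i)b_i$ and $[z,z_j]=0$. Let $F_\tau$ be the odd trace on words with the required support, and zero on other words.

The matrix of $\psi_\sigma(b_0)$ is zero unless $\sigma=\tau$. In that case it is the matrix of $b_0z_{\tau(1)}\cdots z_{\tau(s)}$. The assertions follow, with $F(x^{2K+1})=2K+1$.
\end{proof}

\subsection{Evaluating on closed paths}
Let $\log\colon U\cong\Sym L\to L$ be the Poincar\'e--Birkhoff--Witt projection, which is $L$-equivariant. Fix a trace $F$. Given oriented closed edge paths $\gamma_1,\dots,\gamma_{k+1}$ in $G$, join each to a base vertex by some path, and define
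\[
\Phi_\gamma\colon\cH_1(G)\xrightarrow{\ \hol_\gamma\ }\Ho_1(L;U^{\otimes(k+1)})\xrightarrow{\ \log^{\otimes k}\otimes F\ }\Ho_1(L;L^{\otimes k})\xrightarrow{\ \phi\ }\Q.
\]

\begin{lem}\label{lem:free}
The functional $\Phi_\gamma$ depends only on the free homotopy classes of the $\gamma_i$, and $\Phi_\gamma\circ\pi^*=\Phi_{\pi\gamma}$ for every morphism $\pi$ of $\Gamma_g$.
\end{lem}

\begin{proof}
First fix the base vertex, and conjugate one $\gamma_i$ by a based loop $\gamma'$. Both the old and the new functional factor through the holonomy of $(\gamma_1,\dots,\gamma_{k+1},\gamma')$. Denote by $u,u'\in U$ the factors belonging to $\gamma_i,\gamma'$. The old functional applies the counit to $u'$, and the new one lets $u'$ act on $u$ by the adjoint action.

For $i=k+1$ they agree, because $F$ is invariant. For $i\le k$, their difference comes from the positive symmetric powers of $L$ in the factor $u'$. On the symmetrized product of $Y_1,\dots,Y_j$, with $j\ge1$, the element $u'\cdot\log u$ is the bracket of
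\[
\frac1{j!}\sum_{\sigma\in S_j}Y_{\sigma(1)}\otimes\big(\ad Y_{\sigma(2)}\cdots\ad Y_{\sigma(j)}\log u\big).
\]
So the difference of the coefficient maps factors $L$-equivariantly through a bracket $L^{\otimes(k+1)}\to L^{\otimes k}$. It contributes zero by Lemma~\ref{lem:phi}(2).

Compatibility with $\pi^*$ is inherited from holonomy. If two base vertices are joined by an edge $e$, then their functionals agree after composition with the isomorphism $\cH_1(G/e)\to\cH_1(G)$. Hence the base vertex is irrelevant too.
\end{proof}

\subsection{Summing over ribbon structures}
Let $G$ be trivalent. A \emph{ribbon structure} $\rho$ is a cyclic order of the half-edges at each vertex. It thickens $G$ to an oriented surface, whose oriented boundary components are the \emph{faces}. The cellular chain complex of $G$ identifies $\det E(G)\otimes\det\Ho_1(G)$ with the determinant of the set of all vertices and half-edges \cite[\S2.3]{CV}. So $\rho$ defines a generator
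\[
o(\rho)=\bigwedge_v\,(v\wedge h_1\wedge h_2\wedge h_3),
\]
where $(h_1,h_2,h_3)$ is the cyclic order at $v$. Reversing one cyclic order negates it.

Suppose that $\rho$ has exactly $k+2$ faces, and order them as $f=(f_0,\dots,f_{k+1})$. Then $f_1,\dots,f_{k+1}$ form a basis of the radical of the intersection form on $\Ho_1(G;\Z)$. Appending lifts of a symplectic basis of the quotient gives a generator $o(\rho,f)$ of $\det\Ho_1(G;\Z)$. Define $\lambda_{\rho,f}\colon\det E(G)\to\Q$ by $o\otimes o(\rho,f)=\lambda_{\rho,f}(o)\,o(\rho)$. For $\eta\in\cH_1(G)$, set
\[
\ws_F(\eta\otimes o)=\sum_{(\rho,f)}\lambda_{\rho,f}(o)\,\Phi_{f_1,\dots,f_{k+1}}(\eta),
\]
summing over all ribbon structures with $k+2$ faces and all orderings of their faces.

\begin{prop}\label{prop:weight}
This formula defines a functional $\ws_F\colon\cE_g(L)\to\Q$, linear in $F$. It satisfies
\[
\ws_F\circ u_{a_i}=\kappa(a_i)\,\ws_F,\qquad \ws_F\circ u_{b_i}=\ws_{F u_{b_i}},\qquad \ws_F\circ\psi_\sigma=\ws_{F\psi_\sigma}.
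\]
\end{prop}

\begin{proof}
The formula is invariant under isomorphisms of graphs. We must show that it vanishes on the coboundary of a graph $\bar G$ with one $4$-valent vertex. A splitting of $\bar G$ with a ribbon structure amounts to a ribbon structure on $\bar G$ together with one of the two splittings compatible with it. If the cyclic order at that vertex is $(h_1,h_2,h_3,h_4)$, these two splittings contribute the factors
\[
(v\wedge h_1\wedge h_2\wedge h)\wedge(v'\wedge h_3\wedge h_4\wedge h')\quad\text{and}\quad(v\wedge h_2\wedge h_3\wedge h)\wedge(v'\wedge h_4\wedge h_1\wedge h')
\]
to $o(\rho)$, where $h,h'$ form the new edge. They differ by a $4$-cycle, so they induce opposite orientations on $\bar G$. The faces and the intersection form are the same for both splittings. By Lemma~\ref{lem:free}, the two terms cancel.

The three identities follow from Lemma~\ref{lem:phi}(3), because the terms seen by $F$ contain no $a_i$ and those seen by $\phi$ contain no $b_i$.
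\end{proof}

\subsection{The value on powers of $x$}
Choose oriented \emph{distinguished edges} $e_1,\dots,e_{k+1}$ of $G$ whose removal leaves a connected graph $G_0$. For a closed path $f$, let $e_i^*(f)$ be the signed number of times it traverses $e_i$, and put $t(f)=\sum_i e_i^*(f)\,t_i$. Fix a basis of $\Ho_1(G_0;\Z)$, and let $\Pf(\rho)$ be the Pfaffian of the intersection form in this basis. It is $\pm1$ if the thickening of $G_0$ has one boundary component, and $0$ otherwise. Fix a reference ribbon structure $\rho_0$, put $\varepsilon(\rho)=\Pf(\rho)\,o(\rho)/o(\rho_0)$, and define
\[
P_{G,K}(t)=\sum_{\rho\text{ with }k+2\text{ faces}}\varepsilon(\rho)\sum_{\text{faces }f}t(f)^K .
\]

\begin{lem}\label{lem:value}
Let $\nu_1+\dots+\nu_{k+1}=K$, with all $\nu_i\ge0$. Let $m_\nu$ label $e_i$ by $x^{2\nu_i+1}$ and all other edges by $1$. If $F(x^{2K+1})\ne0$, then $\ws_F(\zeta(G,m_\nu))$ is a nonzero multiple of the coefficient of $t^\nu$ in $P_{G,K}$. Moreover, a ribbon structure with $k+2$ faces has $\varepsilon(\rho)\ne0$ if and only if the forms $t(f)$ span a space of dimension $k+1$.
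\end{lem}

\begin{proof}
The functional $\ws_F$ sees only the component multilinear in $A$, so we may evaluate it on $y\otimes m_\nu$. Introduce odd parameters $\theta_i$, and label $e_i$ by the group-like element
\[
\exp(\theta_ix+t_iy)=(1+\theta_ix)\,e^{t_iy}.
\]
Up to a nonzero scalar, $m_\nu$ is the coefficient of $\theta_1\cdots\theta_{k+1}t^\nu$. The holonomy of a closed path $f$ is $\exp(\theta(f)x+(t(f)+q_f)y)$, where $\theta(f)=\sum e_i^*(f)\theta_i$ and $q_f$ is quadratic in the $\theta_i$. Now $\phi$ requires exactly $k+2$ odd letters, and $F$ exactly $2K+1$. Hence $\Phi_{f_1,\dots,f_{k+1}}$ takes the value
\[
c\;\theta(f_1)\cdots\theta(f_{k+1})\big(t(f_{k+1})+q_{f_{k+1}}\big)^K
=c\,\det\big(e_i^*(f_j)\big)\,\theta_1\cdots\theta_{k+1}\,t(f_{k+1})^K.
\]
The constant $c=\pm\phi(y\otimes x^{\otimes k})F(x^{2K+1})/K!$ is nonzero and independent of the paths.

Let $\iota\in\Lambda^2\Ho^1(G)$ be the intersection form, of rank $2h=g-k-1$. Consider the top-degree form $e_1^*\wedge\dots\wedge e_{k+1}^*\wedge\iota^h/h!$. Its value on $o(\rho,f)$ is $\det(e_i^*(f_j))$. Its value on the fixed generator $o_0$ of $\det\Ho_1(G;\Z)$, given by cycles dual to the $e_i$ followed by the basis of $\Ho_1(G_0;\Z)$, is $\Pf(\rho)$. Therefore
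\[
\det\big(e_i^*(f_j)\big)\,o(\rho,f)=\Pf(\rho)\,o_0.
\]
This proves the last assertion. It also shows that $\lambda_{\rho,f}(o)\det(e_i^*(f_j))$ is a fixed nonzero multiple of $\varepsilon(\rho)$. Each face comes last in $(k+1)!$ orderings, and the first assertion follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to find graphs which contain two copies of $\alpha$ and have nonzero weight, keeping $k$ and $K$ bounded.

\subsection{Graphs of large genus with three distinguished edges}
For $j\ge1$, let $\Lambda_j$ consist of three parallel oriented circles and $2j$ rungs at distinct levels. The rungs alternately join the first circle to the second, and the second to the third. This is a trivalent graph of genus $2j+1$. Its distinguished edges are the three edges crossing a level between the last rung and the first. So $P_{\Lambda_j,K}(t_1,t_2,t_3)$ is a sum over ribbon structures with four faces.

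\begin{lem}\label{lem:ladder}
For every $j\ge1$ there is $K\in\{2,\dots,7\}$ with $P_{\Lambda_j,K}\ne0$.
\end{lem}

\begin{proof}
We have $P_{\Lambda_j,K}(1,1,1)=\sum_{\ell=-3}^3c_\ell\,\ell^K$, with integers $c_\ell$ independent of $K$. By the Vandermonde determinant, it suffices to show that $c_3$ is odd.

A ribbon structure contributes $\pm1$ to $c_3$ when it has four faces, $\varepsilon(\rho)\ne0$, and some face has $t(f)=t_1+t_2+t_3$. The four forms $t(f)$ sum to zero and span a space of dimension $3$, so none is zero. Each edge is traversed once in each direction, so the other three forms are $-t_1,-t_2,-t_3$. Conversely, every ribbon structure with these four forms contributes.

Project $\Lambda_j$ to a circle by collapsing the rungs and identifying the three circles. The first face has degree $3$, so it runs forwards along every edge of the circles. The other faces can then only run backwards, and together they cover every such edge. Thus no face changes direction. Consequently each rung is attached on the same side of both its circles: it exchanges either the two forward strands or the two backward strands.

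Such ribbon structures correspond to subsets $I$ of the positions in the word $(s_1s_2)^j$, where $s_1=(12)$ and $s_2=(23)$. The forward faces are the cycles of the product of the subword $I$, and the backward faces are the cycles of the product of its complement. So, modulo $2$, the number $c_3$ counts the subsets $I$ whose product is a $3$-cycle and whose complement has trivial product.

If the product of $I$ is a $3$-cycle, then the complement has even length, so its product is trivial or a $3$-cycle. Subsets of the second kind occur in complementary pairs. Hence $c_3$ has the parity of the number of all subsets whose product is a $3$-cycle. Identify $S_3$ with $\mathrm{GL}_2(\mathbb F_2)$ so that $1+s_1=E_{12}$ and $1+s_2=E_{21}$. The trace is $1$ on the $3$-cycles and $0$ on the other elements. Therefore
\[
c_3\equiv\operatorname{tr}\big((1+s_1)(1+s_2)\big)^j=\operatorname{tr}E_{11}=1\pmod 2.\qedhere
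\]
\end{proof}

\subsection{Attaching two arms}

\begin{prop}\label{prop:graphs}
For every $g\ge4$ there are integers $k,K\ge2$ with $k+2K+3\le N_g$, a trivalent graph $G$ of genus $g$ with $k+1$ distinguished edges, and a monomial $t^\nu$ with nonzero coefficient in $P_{G,K}$, such that $(G,m_\nu)$ satisfies the hypothesis of Proposition~\ref{prop:vanishing}.
\end{prop}

\begin{proof}
An \emph{arm} of length $l\ge2$ is a chain consisting of a loop and $l-1$ bigons, joined by bridges, with one further bridge leaving the last bigon. We distinguish one edge on each of its $l$ circles, and take $\nu=1$ on the loop and $\nu=0$ on the bigons. The first two circles then form a copy of $\alpha$.

Whatever the ribbon structure, each circle of an arm adds one face, and the arm does not affect $\Pf(\rho)$. To extract the coefficient of $t^\nu$, set the variables of the bigons to zero, and work modulo $\tau^2$, where $\tau$ is the variable of the loop. A face lying within the arm then has $t(f)\in\{0,\pm\tau\}$, and contributes nothing since $K\ge2$. The face running along the last bridge gains $\pm\tau$ if every bigon has both of its bridges on the same side, and gains $0$ otherwise. Each bigon has two such ribbon structures, and they have equal signs. Reversing the cyclic order at the vertex of the loop negates both the gain and $\varepsilon(\rho)$. So summing over the ribbon structures of the arm multiplies by $\pm2^l\tau$ and differentiates with respect to the value of the face along its last bridge.

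\emph{First construction.} Join arms of lengths $2$ and $g-2$ by identifying their last bridges, and take $K=2$. The required coefficient is $\pm2^{g+1}$. Here $k=g-1$, so $k+2K+3=g+6$. This handles $g\le18$.

\emph{Second construction.} For $g>18$, write $g=(2j+1)+2+l$ with $l\in\{2,3\}$, and choose $K$ by Lemma~\ref{lem:ladder}. The polynomial $P_{\Lambda_j,K}$ is nonzero and homogeneous of degree at least $2$, so some derivative $\partial_{t_i}\partial_{t_{i'}}P_{\Lambda_j,K}$ is nonzero. Attach arms of lengths $2$ and $l$ at new vertices on the edges $e_i$ and $e_{i'}$ of $\Lambda_j$, where possibly $i=i'$. Keep one piece of each subdivided edge distinguished.

The two cyclic orders at a new vertex have opposite signs. They place the arm on the forward and on the backward side of the edge, respectively. So an arm of length $l$ on $e_i$ acts as $\pm2^l\tau\,\partial_{t_i}$. The part of $P_{G,K}$ with the prescribed exponents on both arms is therefore
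\[
\pm2^{l+2}\,\partial_{t_i}\partial_{t_{i'}}P_{\Lambda_j,K}\ne0.
\]
Choose the remaining three exponents to be those of one of its monomials. Here $k+1=3+2+l\le8$ and $K\le7$, so $k+2K+3\le24$.
\end{proof}

\subsection{The second differential}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k,K,G,\nu$ from Proposition~\ref{prop:graphs}, and put
\[
N=k+2K+3,\qquad s=n-2N-\tbinom N3\ \ge\ n-n_g.
\]
Use the letters of \S\ref{sec:weight}, so that $|A|=N$, and write $\zeta=\zeta(G,m_\nu)$. For $\sigma\in S_s$, consider
\[
\zeta_\sigma=\psi_\sigma(\Pi_A\,\zeta)\in\cE_g(L).
\]
The polynomial $\Pi_A$ has degree $N+\binom N3$, so $\zeta_\sigma$ has word length $n$. By Proposition~\ref{prop:vanishing} and functoriality, $\zeta_\sigma$ maps to zero in $\Ho^*(\cG_g(L))$. By \eqref{eq:kernel}, it lies in $(\im d_2\otimes\sgn)\otimes_{S_n}W^{\otimes n}$.

Proposition~\ref{prop:weight} and Lemma~\ref{lem:trace} give $\ws_{F_\tau}(\zeta_\sigma)=0$ for $\sigma\ne\tau$, and
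\[
\ws_{F_\tau}(\zeta_\tau)=\Pi_A(\kappa)\;\ws_{F_\tau\psi_\tau}(\zeta).
\]
The latter is nonzero by \eqref{eq:nonzero} and Lemma~\ref{lem:value}. So the $\zeta_\sigma$ are linearly independent. They are permuted freely and transitively by the action of $S_s$ on $z_1,\dots,z_s$, and hence span its regular representation.

All the $\zeta_\sigma$ have the same multidegree, which is linear in each $z_j$. As an $S_s$-representation, the component of this multidegree is a direct summand of the restriction of $\im d_2\otimes\sgn$. So $\im d_2$ contains the regular representation of $S_s$, and therefore that of $S_{n-n_g}$.
\end{proof}

\end{document}
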